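\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\GL}{{\rm GL}}
\newcommand{\M}{{\rm M}}
\newcommand{\Zcl}{{\rm Zcl}\,}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Kb}{\overline K}
\newcommand{\kb}{\overline k}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Res}{{\mathcal R}_{A/K}}

\begin{document}

\title[Abstract homomorphisms of unipotent and solvable groups]
{On abstract homomorphisms of unipotent and solvable algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

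\begin{abstract}
Let $k$ be an infinite field, $K$ a field, and $d$ the least degree of a finite extension of $K$ containing a copy of $k$. Chatterjee proved that if both fields have characteristic zero and $d=\infty$, then abstract homomorphisms from unipotent groups over $k$ to unipotent groups over $K$ have abelian image. We obtain the sharp form of this theorem in all characteristics: the least degree of an abstract representation over $K$ with non-abelian image is $d+2$ for split unipotent groups, and $d+1$ for connected solvable groups with split unipotent radical. We also answer Chatterjee's question on a Borel--Tits description of homomorphisms from unipotent groups. Modulo the center, the description extends to solvable groups and to fields with $[k:k^p]<\infty$. Examples show the limits of these results.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a linear algebraic group over an infinite field $k$, let $K$ be any field, and let $\phi:G(k)\to\GL_n(K)$ be a homomorphism of abstract groups. For isotropic simple $G$, A.~Borel and J.~Tits \cite{BT} described the homomorphisms with Zariski-dense image in a simple group. They conjectured \cite[\S 8.19]{BT} that a description persists for other targets, with field embeddings replaced by homomorphisms from $k$ to finite dimensional commutative $K$-algebras; see \cite{Se}, \cite{LR}, \cite{Ra}, \cite{BR}, \cite{RR} for work on this conjecture. Less is known when $G$ is unipotent or solvable. Abstract automorphisms of nilpotent real Lie groups are studied in \cite{Ta}. Our starting point is the following theorem of P.~Chatterjee \cite[Theorem 1.1]{Ch}: if $k$ and $K$ have characteristic zero and $k$ embeds in no matrix ring over $K$, then every abstract homomorphism $U(k)\to\widetilde U(K)$ between unipotent groups has abelian image.

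Throughout the paper $k$ is infinite, $p$ is its characteristic exponent, and
$$
d=d(k,K):=\min\{\,[K':K]\ :\ K'/K \text{ is a finite extension in which $k$ embeds}\,\},
$$
with $d=\infty$ if there is no such extension. A non-zero ring homomorphism $k\to\M_m(K)$ exists exactly when $m\geq d$, as one sees by taking a simple submodule for the commutative $K$-algebra spanned by the image. The hypothesis of Chatterjee's theorem is thus $d=\infty$.

Our first result removes the restrictions on the characteristics and on the target, and replaces $d=\infty$ by the exact condition. Recall that connected unipotent groups over perfect fields are split.

\begin{thm}\label{main}
For an integer $n\geq 1$ the following are equivalent.
\begin{enumerate}
\item For every $k$-split unipotent group $U$, every abstract homomorphism $\phi:U(k)\to\GL_n(K)$ has abelian image.
\item $n\leq d+1$; that is, $n\le2$ or $k$ does not embed in $\M_{n-2}(K)$.
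\end{enumerate}
\end{thm}

For more general groups the threshold drops by exactly one.

\begin{thm}\label{central}
Let $G$ be a connected linear algebraic $k$-group whose unipotent radical is defined and split over $k$. Let $\phi:G(k)\to\GL_n(K)$ be an abstract homomorphism with $n\leq d$. Then the center of $\phi(G(k))$ contains $\phi(R(G)(k))$, and also $\phi(R_u(P)(k))$ for every parabolic $k$-subgroup $P$. In particular, if $G$ is solvable then $\phi(G(k))$ is abelian. On the other hand, if $n>d$ then the affine group $k^*\ltimes k$ embeds in $\GL_n(K)$.
\end{thm}

\begin{cor}\label{dichotomy}
Let $G$ be as in Theorem \ref{central}, solvable and non-commutative. If $d<\infty$ then $G(k)$ has a faithful finite dimensional representation over $K$. If $d=\infty$ then all its finite dimensional representations over $K$ have abelian image.
\end{cor}

For solvable groups, commutativity of the image was obtained in \cite[Theorem 1.5]{Ch} for certain pairs of fields of characteristic zero with $d=\infty$, and for $k={\mathbb Q}_l$ only when the group is split. For isotropic simple groups, $K$ perfect and $d=\infty$, see \cite[Corollary 5.6]{Ch}. Our thresholds have counterparts in two known bounds: a faithful representation of a product of $d$ non-abelian groups has degree at least $d+1$ \cite{KS}, and in characteristic zero one of the Heisenberg Lie algebra of dimension $2d+1$ has degree at least $d+2$ \cite{Bu}.

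We next turn to the structure of $\phi$ when its image is not abelian. It is asked in \cite[Remark 4.3]{Ch} whether, in characteristic zero, a homomorphism between unipotent groups can be described through an embedding of $k$ in a finite dimensional $K$-algebra and a homomorphism from the abelianization. The answer is affirmative. Let us call $(A,\alpha)$ a {\it coefficient algebra} if $A$ is a finite dimensional commutative $K$-algebra, possibly zero, and $\alpha:k\to A$ is a unital ring homomorphism. It induces a homomorphism $\alpha^0:G(k)\to \Res(G_A)(K)$, where $\Res$ denotes Weil restriction.

\begin{thm}\label{factor}
Let $k,K$ have characteristic zero, let $U$ be a unipotent $k$-group, and let $\phi:U(k)\to\GL_n(K)$ be an abstract homomorphism. Put $H:=\Zcl\phi(U(k))$. Then there are a coefficient algebra $(A,\alpha)$, a $K$-homomorphism $\beta:\Res(U_A)\to H$, and an abstract homomorphism $\tau:U(k)\to Z(H)(K)$ such that
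$$
\phi(u)=\tau(u)\,\beta(\alpha^0(u))\quad\text{for all } u\in U(k).
$$
\end{thm}

This factorization fails in positive characteristic, and it fails for solvable groups; see Remark \ref{nofactor}. Our last result shows that it survives modulo the center. Its hypothesis on $k$ holds for all perfect fields and for all local and global fields.

\begin{thm}\label{structure}
Assume that $[k:k^p]<\infty$. Let $G$ be as in Theorem \ref{central}, let $\phi:G(k)\to\GL_n(K)$ be an abstract homomorphism of any degree, and let $\cE\subset\M_n(K)$ be the $K$-span of $\phi(R(G)(k))$. Then there are a coefficient algebra $(A,\alpha)$ and a $K$-homomorphism $\beta:Y\to\GL(\cE)$, where $Y:=\Zcl\alpha^0(G(k))\subset\Res(G_A)$, such that
$$
\phi(g)X\phi(g)^{-1}=\beta(\alpha^0(g))X\quad\text{for all } g\in G(k),\ X\in\cE.
$$
\begin{enumerate}
\item If $G$ is solvable and $H:=\Zcl\phi(G(k))$, then the composite of $\phi$ with $H\to H/Z(H)$ equals $\overline\beta\circ\alpha^0$ for a $K$-homomorphism $\overline\beta:Y\to H/Z(H)$.
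\item If $k$ has characteristic zero, one can take $Y=\Res(G_A)$.
\end{enumerate}
\end{thm}

No isotropy is assumed, either for the tori of $G$ or for $G/R(G)$. The theorem concerns the action on the radical, and says nothing when $G$ is semisimple. It fails for every $k$ with $[k:k^p]=\infty$; see Remark \ref{imperfect}.

The argument in \cite{Ch} uses the exponential map, together with the observation \cite[Lemma 4.1]{Ch} that a finite dimensional $k$-stable space of additive functions gives an embedding of $k$ in a matrix ring. We retain this observation. In place of the exponential we use a factorization of the commutator of two polynomial curves into curves evaluated at monomials.

In \S 2 we collect background, and in \S 3 we prove lemmas on fields and representative functions. Theorems \ref{main} and \ref{factor} are proved in \S 4, and the remaining results in \S 5.

\section{Notation and background}

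Algebraic groups are smooth and affine; our references are \cite{Bo}, \cite{Sp} and \cite{CGP}. We write $R(G)$, $R_u(G)$ and $Z(G)$ for the radical, the unipotent radical and the scheme-theoretic center, ${\rm Zcl}$ for Zariski closure, and $[g,h]=ghg^{-1}h^{-1}$. The letter $q$ denotes a power of $p$, possibly $1$, and $k^q$ is the field of $q$-th powers. In characteristic zero $p=q=1$.

A unipotent $k$-group is {\it split} if it is a successive extension of copies of $\Ga$. Such a group is an affine space as a variety, its quotients are split, and its torsors over affine schemes are trivial. A unipotent group generated by images of affine spaces passing through $1$ is split; this follows from \cite[Theorem B.3.4]{CGP}, since a morphism from an affine space to a wound group is constant.

\begin{lemma}\label{series}
Let a $k$-torus $T$ act on a split unipotent group $U$. There is a subnormal series $U=L_1\supset\cdots\supset L_r=U^T$ of $T$-stable split subgroups such that each $L_i/L_{i+1}$ is $T$-isomorphic to a non-trivial irreducible $k$-linear representation of $T$.
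\end{lemma}

\begin{proof}
Put $U_1=U$, and let $U_{i+1}$ be generated by $[U,U_i]$ and, if $p>1$, the $p$-th powers in $U_i$. These groups form a finite central series of $T$-stable split subgroups. By a theorem of Tits \cite[Theorem B.4.3]{CGP}, a commutative $p$-torsion group with a $T$-action is the product of its fixed subgroup and a linear representation of $T$; the same holds for vector groups in characteristic zero. Thus $U_i/U_{i+1}=(U_i/U_{i+1})^T\times V_i$, and both factors are split. Taking fixed points of a torus is exact. Hence $U^T$ is split, and $U^TU_i/U^TU_{i+1}\simeq V_i$. Now refine the series $U^TU_i$ by decomposing the $V_i$.
\end{proof}

\begin{lemma}\label{generation}
Let $G$ be as in Theorem \ref{central}. Put $U=R_u(G)$ and write $R(G)=S\ltimes U$ with $S$ a $k$-torus.
\begin{enumerate}
\item $G$ is unirational, and $G(k)$ is generated by $U(k)$ and the groups $T(k)$, where $T$ runs over the $k$-tori of $G$.
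\item There is a $k$-morphism $\pi:G\to U$ such that $\pi(g)^{-1}g$ centralizes $S$ for all $g$.
\item If $P$ is a parabolic $k$-subgroup and $T$ a maximal $k$-torus of $P$, then $R_u(P)$ is split and $R_u(P)^T\subset U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\overline G=G/U$ is reductive, hence unirational, and $G\simeq \overline G\times U$ as a variety. By density, each element of $\overline G(k)$ is a product of two regular semisimple elements of $\overline G(k)$. Each of these lies in a maximal $k$-torus, which is the isomorphic image of a maximal $k$-torus of its preimage in $G$. This gives (1). The image of $S$ in $\overline G$ is central, so multiplication $U\rtimes Z_G(S)\to G$ is surjective. Its kernel is isomorphic to the split group $U^S$. It therefore has a section as a morphism of varieties, which gives (2). Assertion (3) follows from the corresponding standard fact for $\overline G$.
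\end{proof}

Functions take values in $K$ unless otherwise stated. If $\Delta$ acts on a set, a function on that set is {\it $\Delta$-finite} if its transforms span a finite dimensional space. A function $f(x,y)$ has {\it finite rank} if it is a finite sum of products $f_i(x)f'_i(y)$. In that case $f\in W\otimes W'$, where $W$ and $W'$ are the finite dimensional spaces spanned by the functions $f(\cdot,y)$ and $f(x,\cdot)$.

We use representative functions in the manner of Hochschild and Mostow \cite{HM}. A {\it Hopf algebra on an abstract group $\Lambda$} is a unital algebra $\cH$ of translation-finite functions on $\Lambda$ which is stable under inversion and under left and right translations. Then ${\rm Spec}\,\cH$ is an affine group scheme in which the image of $\Lambda$ is schematically dense. We need the following theorem.

\begin{thm}[{\cite[Chapters 14--16]{Wa}}]\label{hopf}
Let $\cH$ be a commutative Hopf algebra over a field. The map $\cS\mapsto\ker({\rm Spec}\,\cH\to{\rm Spec}\,\cS)$ is a bijection from Hopf subalgebras to closed normal subgroup schemes. Its inverse takes a subgroup to its algebra of invariants.
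\end{thm}

\section{Preliminary results}

We begin with three lemmas on fields. The first is a form of the easier Waring problem, and part (1) of the second is essentially Artin's theorem on algebraic independence of embeddings.

\begin{lemma}\label{waring}
Let $m\geq1$ and let $q$ be the largest power of $p$ dividing $m$. There are signs $\epsilon_1,\dots,\epsilon_r$ such that $k^q=\{\sum\epsilon_is_i^m : s_i\in k\}$.
\end{lemma}

\begin{proof}
Using the Frobenius map we may assume $q=1$. The additive group $F$ generated by the $m$-th powers is an infinite ring. It is a field, because $a^{-1}=a^{m-1}(a^{-1})^m$. Choose distinct $c_0,\dots,c_m\in F$. The coefficient of $c^{m-1}$ in $(x+c)^m$ is $mx$, so interpolation gives $a_i\in F$ with $x=\sum a_i(x+c_i)^m$ for all $x\in k$. Write each $a_i$ as a signed sum of $m$-th powers.
\end{proof}

\begin{lemma}\label{embeddings}
\begin{enumerate}
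\item Let $\sigma_1,\dots,\sigma_e$ be embeddings of $k$ in an algebraically closed field, with $\sigma_i\neq\sigma_j^q$ for all $i\ne j$ and all $q$, powers being taken pointwise. Then no non-zero polynomial vanishes at $(\sigma_1x,\dots,\sigma_ex)$ for all but finitely many $x\in k$.
\item Let $\sigma:k\to\Kb$ be an embedding such that $K(\sigma(k^q))$ is finite over $K$ for some $q$. Then $\sigma$ has finitely many conjugates $\sigma_1,\dots,\sigma_e$ under ${\rm Aut}(\Kb/K)$. They satisfy the hypothesis of (1), and $e\geq d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise the points $(\sigma_ix)_i$, $x\in k$, lie in a proper closed subgroup of $\Ga^e$, and so are zeros of a non-zero additive polynomial. This is a linear relation among the characters $\sigma_i^q$ of $k^*$. These characters are distinct, since $k$ is infinite, which contradicts Dedekind's lemma.

(2) An embedding of $k$ is determined by its restriction to $k^q$. So $e=[K':K]$, where $K'$ is the maximal separable subextension of $K(\sigma(k^q))/K$. A Frobenius power of $\sigma$ embeds $k$ in $K'$, whence $e\geq d$. If $\tau\sigma_j=\sigma_j^{q'}$ with $\tau\in{\rm Aut}(\Kb/K)$ and $q'>1$ a power of $p$, then iterating $\tau$ gives infinitely many conjugates, which is impossible.
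\end{proof}

\begin{lemma}\label{character}
Let $T$ be a $k$-torus, $\chi$ a non-trivial character of $T_{\kb}$, and $F\subset\kb$ the field generated by $\chi(T(k))$. There is a non-constant $\xi\in\kb(t)$ with $\xi(x)\in\chi(T(k))$ for all but finitely many $x\in k$. Moreover $k^q\subset F$ for some $q$.
\end{lemma}

\begin{proof}
As $T$ is unirational, $\chi$ is non-constant along some $k$-rational map from $\A^1$ to $T$. This gives $\xi$. Let $\tau\in{\rm Aut}(\kb/F)$. Then $\xi(x)=\xi^\tau(\tau x)$ for all but finitely many $x\in k$. By Lemma \ref{embeddings}(1), for some $q$ one of the identities $\tau x=x^q$, $x=(\tau x)^q$ holds on $k$. Hence $\xi(t)=\xi^\tau(t^q)$ or $\xi(t^q)=\xi^\tau(t)$, and comparing degrees gives $q=1$. So $\tau$ fixes $k$.

Every element of $k$ is therefore algebraic and purely inseparable over $F$. In particular, the coefficients of $\xi$ generate a finite extension $F'$ of $F$. All but finitely many $x\in k$ have degree at most $\deg\xi$ over $F'$. The degrees over $F$ of the elements of $k$ are thus bounded, and the last assertion follows.
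\end{proof}

The next lemma starts with the familiar argument that a torus forces unipotence; compare \cite[\S 7]{BT}.

\begin{lemma}\label{linear}
Let $V$ be a vector space over a field $E$, let $\Delta$ be an infinite subgroup of $E^*$, and let $F$ be the field generated by $\Delta$.
\begin{enumerate}
\item A $\Delta$-stable Hopf algebra $\cH$ on $V$ consisting of $\Delta$-finite functions is generated by additive functions.
\item A finite dimensional $\Delta$-stable space $W$ of additive functions on $V$ is $F$-stable, and $F\to{\rm End}_K(W)$ is a ring homomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each member of $\cH$ lies in a finite dimensional subspace $W\subset\cH$ stable under $\Delta$ and under translations. The finitely many characters of $V$ occurring in $W\otimes\Kb$ are permuted by $\Delta$. Each is fixed by some $\delta\ne1$, and so is trivial on $(\delta-1)V=V$. Hence the Zariski closure $H$ of the image of $V$ in $\GL(W)$ is commutative and unipotent. If $K$ has characteristic $\ell>0$, then $H$ is killed by $\ell$, since $V$ is either killed by $\ell$ or $\ell$-divisible. By \cite[Theorem 3.4.7]{Sp} the algebra $\Kb[H]$ is generated by additive functions. Additivity is a linear condition, so the same holds for $K[H]$. Finally, $W\subset K[H]\subset\cH$ as spaces of functions on $V$.

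(2) By additivity, the ring generated by $\Delta$ acts on $W$. Its non-zero elements act injectively, hence bijectively.
\end{proof}

In the situation of (2), $W\otimes\Kb$ is a sum of generalized eigenspaces for $F$. They are indexed by embeddings $\sigma:F\to\Kb$ with $[K(\sigma F):K]<\infty$, and are permuted by ${\rm Aut}(\Kb/K)$.

The following lemma allows us to pass from vector groups to their extensions.

\begin{lemma}\label{descent}
Let $\Lambda=\Lambda_1\supset\cdots\supset\Lambda_r$ be a subnormal series, and let $\cS\subset\cH$ be Hopf algebras on $\Lambda$. Let $\cH_i$ be the Hopf algebra on $\Lambda_i/\Lambda_{i+1}$ formed by the $\Lambda_{i+1}$-invariant members of $\cH|_{\Lambda_i}$. If $\cH_i\subset\cS|_{\Lambda_i}$ for all $i<r$, then every right $\Lambda_r$-invariant member of $\cH$ belongs to $\cS$.
\end{lemma}

\begin{proof}
Put $H_i={\rm Spec}(\cH|_{\Lambda_i})$, and let $N$ be the kernel of $H_1\to{\rm Spec}\,\cS$. By schematic density, $H_{i+1}$ is normal in $H_i$, and invariance under $H_{i+1}$ is the same as invariance under $\Lambda_{i+1}$. By Theorem \ref{hopf}, $H_{i+1}$ is the kernel of $H_i\to{\rm Spec}\,\cH_i$. Members of $\cS$ are constant on $N$, so the hypothesis shows that $N\subset H_i$ implies $N\subset H_{i+1}$. Thus $N\subset H_r$. A right $\Lambda_r$-invariant member of $\cH$ is then $N$-invariant, and lies in $\cS$ by Theorem \ref{hopf}.
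\end{proof}

Let $X\subset\A^N$ be a closed $k$-subvariety. Call a function on $X(k)$ {\it standard} if, for some coefficient algebra $(A,\alpha)$, it is a polynomial in the $K$-coordinates of $\alpha(x_1),\dots,\alpha(x_N)$. Equivalently, it is the pull-back by $\alpha^0$ of a regular function on $\Res(X_A)$. Taking products of algebras, one can use a single $(A,\alpha)$ for finitely many functions.

The following properties are immediate. Standard functions form an algebra, are preserved by composition with $k$-morphisms, and extend from closed subvarieties. A standard function on a product is a finite sum of products of standard functions on the factors. Consequently the standard functions on an algebraic group form a Hopf algebra, and if an algebraic group $D$ acts on $X$ then standard functions on $X(k)$ are $D(k)$-finite.

\begin{lemma}\label{additive}
If $[k:k^p]<\infty$, then every $k^q$-finite additive function $\lambda$ on a finite dimensional $k$-vector space is standard.
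\end{lemma}

\begin{proof}
By additivity we may assume that the space is $k$. As $[k:k^q]<\infty$, the functions $x\mapsto\lambda(sx)$, $s\in k$, span a finite dimensional space $W$. Let $\alpha:k\to{\rm End}_K(W)$ be the action and $A$ the $K$-span of its image. Then $\lambda(s)=(\alpha(s)\lambda)(1)$ is a linear function of $\alpha(s)$.
\end{proof}

\section{Homomorphisms from unipotent groups}

We realize a unipotent group $U$ as a group of upper unitriangular $N\times N$ matrices. A {\it curve} in $U$ is a $k$-morphism $\gamma:\A^1\to U$ with $\gamma(0)=1$. If $U$ is split, every element of $U(k)$ is of the form $\gamma(1)$.

The next lemma is an analogue, for abstract subgroups, of the decomposition of a torus-stable unipotent group into root groups \cite[\S 14.4]{Bo}.

\begin{lemma}\label{slopes}
Let $\cF$ be a group of unitriangular matrices whose entries above the diagonal lie in $xy\,k[x,y]$. Assume that $\cF$ is stable under $D=k^*\times k^*$, acting by scaling the variables. Then $\cF$ is generated by those of its elements which have the form $\eta(x^ay^b)$, with $a,b$ coprime positive integers and $\eta$ a polynomial matrix in one variable.
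\end{lemma}

\begin{proof}
Call $e/f$ the slope of $x^ey^f$. The group ring ${\mathbb Z}[D]$ acts on $k\,x^ey^f$ through a homomorphism to $k$. Its image is generated by the $\gcd(e,f)$-th powers, and so is a field by Lemma \ref{waring}. The kernel ${\mathfrak m}_{e,f}$ is therefore maximal. The element $(s^b,s^{-a})$ fixes the monomials of slope $a/b$, and for suitable $s$ it moves each of any finitely many monomials of other slopes. Hence different slopes give different maximal ideals.

Write $\Phi_i$ for the $i$-th superdiagonal of a matrix $\Phi$. Let $\cF^i$ be the subgroup of $\cF$ defined by $\Phi_1=\cdots=\Phi_{i-1}=0$, and put $V_i=\{\Phi_i:\Phi\in\cF^i\}$. This is a ${\mathbb Z}[D]$-module. By the Chinese remainder theorem it contains the components of each slope of all its elements.

Let $v\in V_i$ have the single slope $a/b$. We claim that $v=\Phi_i$ for some $\Phi\in\cF^i$ all of whose superdiagonals have slope $a/b$. Suppose that $\Phi\in\cF^i$ has $\Phi_i=v$, and that its superdiagonals before the $j$-th have slope $a/b$, where $j>i$. Let $w$ be the sum of the components of $\Phi_j$ of other slopes. Choose $\delta=(s^b,s^{-a})$ moving every monomial in $w$. Then $\Phi^{-1}\delta(\Phi)$ lies in $\cF^j$ and has $j$-th superdiagonal $(\delta-1)w$. The element $\delta-1$ is invertible modulo the finitely many ideals ${\mathfrak m}_{e,f}$ attached to $w$, so $w\in V_j$. Take $\Psi\in\cF^j$ with $\Psi_j=w$, and replace $\Phi$ by $\Phi\Psi^{-1}$. This corrects the $j$-th superdiagonal without changing the earlier ones. The claim follows by induction on $j$, and the lemma by descending induction on $i$.
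\end{proof}

Call a function $c$ on $k$ {\it tame} if, for some $m\geq1$, the functions $t\mapsto c(s^mt)$, $s\in k^*$, span a finite dimensional space. Tame functions form an algebra which contains the standard functions and is stable under the substitutions $t\mapsto st^a$, where $s\in k$ and $a\ge1$. Given $\phi:U(k)\to\GL_n(K)$, call a curve $\gamma$ {\it tame} if the entries of $\phi(\gamma(t))^{\pm1}$ are tame. Tame curves form a group.

\begin{prop}\label{commutator}
Let $\phi:U(k)\to\GL_n(K)$ be an abstract homomorphism and let $\gamma,\gamma'$ be curves in $U$. Then $[\gamma(x),\gamma'(y)]$ is a finite product of terms $\eta(x^ay^b)$, where $a,b$ are coprime positive integers, $\eta$ is a tame curve with $\eta(k)\subset[U(k),U(k)]$, and the entries of $\phi(\eta(x^ay^b))$ have finite rank.
\end{prop}

\begin{proof}
Consider the morphisms $\Phi:\A^2\to U$ equal to $1$ on both axes, such that $\Phi(k\times k)\subset[U(k),U(k)]$ and the entries of $(\phi\circ\Phi)^{\pm1}$ have finite rank. They form a $D$-stable group containing the given commutator, so Lemma \ref{slopes} applies. Since $(x,y)\mapsto x^ay^b$ maps $k\times k$ onto $k$, only tameness remains to be proved.

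Let $c$ be an entry of $(\phi\circ\eta)^{\pm1}$, and write $f(x,y)=c(x^ay^b)\in W\otimes W'$ as in \S 2. We have
\begin{equation}\label{balanced}
f(s^bx,y)=f(x,s^ay)=c(s^{ab}x^ay^b).
\end{equation}
Thus $W$ is stable under $x\mapsto s^bx$, and $W'$ under $y\mapsto s^ay$. All the functions \eqref{balanced} lie in $W\otimes W'$, so $c$ is tame with $m=ab$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Suppose that $\phi(U(k))$ is not abelian. We show that $d\leq n-2$.

{\it Case 1: the image is unipotent.} We may assume that it is upper unitriangular. Choose $i<j$, with $j-i$ minimal, such that the $(i,j)$ entry is not identically zero on $\phi([U(k),U(k)])$. This entry is additive on that group and is invariant under unitriangular conjugation. Hence $\omega(g,h):=\phi([g,h])_{ij}$ is non-zero and is a homomorphism in each variable. From $\phi(gh)-\phi(hg)=(\phi([g,h])-1)\phi(hg)$ we obtain
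\begin{equation}\label{alternating}
\omega(g,h)=\sum_{i<l<j}\bigl(\phi(g)_{il}\,\phi(h)_{lj}-\phi(h)_{il}\,\phi(g)_{lj}\bigr).
\end{equation}
So $\omega$ is an alternating tensor of rank at most $2(n-2)$. We will find $d$ independent non-zero blocks in it.

Choose a subnormal series $U=U_1\supset\cdots\supset U_{r+1}=1$ with quotients $\Ga$, and curves $\gamma_l$ which are sections of $U_l\to\Ga$. Let $\Sigma$ be the disjoint union of $r$ copies of $k$, mapped to $U(k)$ by the $\gamma_l$. Its image generates $U(k)$. We pull $\omega$ back to $\Sigma\times\Sigma$.

Call two characters $\psi,\psi':k^*\to\Kb^*$ equivalent if $\psi^a=(\psi')^b$ for some positive integers $a,b$. For an equivalence class $\rho$, consider the finite dimensional spaces of functions $k\to\Kb$ with the following property: for some $m\geq1$ and $\psi\in\rho$, every substitution $x\mapsto s^mx$, $s\in k^*$, preserves the space and has the single eigenvalue $\psi(s)$ on it. Let $\cD_\rho$ be the sum of these spaces. Replacing $m$ by a multiple replaces $\psi$ by a power. In any finite relation we can therefore use a common $m$, and it follows that the sum of the $\cD_\rho$ is direct.

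By Proposition \ref{commutator}, each function $\omega(\gamma_l(x),\gamma_{l'}(y))$ is a sum of finite rank functions $f(x,y)=c(x^ay^b)$ with $c$ tame. For such an $f$, decompose $W\otimes\Kb$ and $W'\otimes\Kb$ into generalized eigenspaces for the two actions of $k^*$ in \eqref{balanced}. That identity shows that $f$ pairs only eigenspaces with the same character. Therefore
$$
\omega|_{\Sigma\times\Sigma}=\sum_\rho\omega_\rho,\qquad \omega_\rho\in\cD_\rho^{\oplus r}\otimes\cD_\rho^{\oplus r}.
$$
The ranks of these blocks add up to the rank of their sum. Each block is alternating, being obtained from \eqref{alternating} by applying the same linear projection to both factors. A non-zero block thus has rank at least $2$, and at most $n-2$ blocks are non-zero.

Let $l$ be the largest index for which $\omega(\gamma_l(x),h)$ is not identically zero. Then $\omega(U_{l+1}(k),\cdot)=0$. So, for a suitable $h\in\Sigma$, the function $\lambda(x)=\omega(\gamma_l(x),h)$ is non-zero, additive and tame. By Lemmas \ref{waring} and \ref{linear}(2), it lies in a finite dimensional $k^q$-stable space of additive functions, for some $q$. Over $\Kb$ write $\lambda=\sum\lambda_\sigma$ according to the generalized eigenspaces, extending each embedding $\sigma$ of $k^q$ uniquely to $k$. Then $\lambda_\sigma\in\cD_{[\sigma]}$. If $\lambda_\sigma\ne0$, then $\lambda$ has a non-zero component in $\cD_{[\sigma]}$, and hence $\omega_{[\sigma]}\ne0$.

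As $\lambda$ is $K$-valued, the set of $\sigma$ with $\lambda_\sigma\ne0$ is stable under ${\rm Aut}(\Kb/K)$. By Lemma \ref{embeddings} it contains at least $d$ algebraically independent embeddings, and these are pairwise inequivalent. Thus $d\leq n-2$.

{\it Case 2: $k$ has characteristic zero.} The group $U(k)$ is divisible, so $H=\Zcl\phi(U(k))$ is connected and nilpotent. Over $\Kb$ it is the product of a torus $H_s$ and a unipotent group $H_u$. The projection of $\phi(U(k))$ to $H_u$ is divisible and non-abelian. So $H_u$ does not have finite exponent, and $K$ has characteristic zero. The decomposition is then defined over $K$, and Case 1 applies to the projection.

{\it Case 3: $p>1$.} The exponent of $U(k)$ is a power of $p$. If $K$ has characteristic $p$, we are in Case 1. Otherwise the Zariski closure of the image contains neither $\Ga$ nor $\Gm$ over $\Kb$, so the image is a finite $p$-group. It then embeds in a unitriangular group over ${\mathbb F}_p$. This contradicts Case 1, since $d(k,{\mathbb F}_p)=\infty$.

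Conversely, let $k\subset K'$ with $[K':K]=d\leq n-2$, and let $\mu:K'\to K$ be $K$-linear with $\mu(1)=1$. The Heisenberg group, with law
\begin{equation}\label{heis}
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'),
\end{equation}
acts on $K\oplus K'\oplus K$ by $(a,b,c)\mapsto(a+\mu(xb)+\mu(z)c,\ b+yc,\ c)$. This representation has degree $d+2$, and the commutator $(0,0,1)$ acts non-trivially.
\end{proof}

\begin{rmk}
The theorem plainly fails for finite $k$. It also fails without splitness. Let $p>2$ and $k={\mathbb F}_p(a)$, and let $W\subset\Ga^2$ be Rosenlicht's group $x^p-x=ay^p$. On $W(k)$, differentiation gives $x^p-x=-a\,dx/da$, which shows that $x$ has no poles. Thus $W(k)={\mathbb F}_p\times 0$. Give $U=W\times W\times\Ga$ the law \eqref{heis}, using the first coordinates of the two copies of $W$ in the product term. Any ${\mathbb F}_p$-linear projection $k\to{\mathbb F}_p$ yields a non-abelian quotient of $U(k)$ of order $p^3$, and this is linear over every field.
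\end{rmk}

\begin{proof}[{\bf Proof of Theorem \ref{factor}}]
As in Case 2 above, $H=H_s\times H_u$. The projection of $\phi$ to $H_s$ can be absorbed in $\tau$, so we assume that $H$ is unipotent. Let $\mathfrak u$ and $\mathfrak h$ be the Lie algebras of $U$ over $k$ and of $H$ over $K$. The Mal'cev correspondence between uniquely divisible nilpotent groups and nilpotent ${\mathbb Q}$-Lie algebras \cite[Chapter 10]{Kh} gives $\phi=\exp\circ L\circ\log$ for a homomorphism of ${\mathbb Q}$-Lie algebras $L:\mathfrak u\to\mathfrak h$. Put $B=K\otimes_{\mathbb Q}k$, and extend $L$ to a homomorphism of $K$-Lie algebras
$$
L:K\otimes_{\mathbb Q}\mathfrak u=B\otimes_k\mathfrak u\longrightarrow\mathfrak h.
$$
It is surjective, by Zariski density. Consider the ideal
$$
I=\{\,b\in B : L(bB\otimes[\mathfrak u,\mathfrak u])=0\,\}.
$$
Choose a $k$-basis $X_1,\dots,X_r$ of $\mathfrak u$ such that $X_{e+1},\dots,X_r$ span $[\mathfrak u,\mathfrak u]$. The identity
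$$
L(bb'\otimes[X_i,X_j])=[L(b\otimes X_i),L(b'\otimes X_j)]
$$
has two consequences. First, $I$ contains the kernel of the $K$-linear map $b\mapsto(L(b\otimes X_i))_i\in\mathfrak h^r$, so $A:=B/I$ is finite dimensional. Second, $L(I\otimes\mathfrak u)$ is central in $\mathfrak h$.

Let $\varpi:B\to I$ be a $K$-linear projection, and define
$$
C\Bigl(\sum_{i\leq r}b_i\otimes X_i\Bigr)=\sum_{i\leq e}L(\varpi(b_i)\otimes X_i).
$$
The map $C$ has central values, vanishes on brackets, and agrees with $L$ on $I\otimes\mathfrak u$. Hence $L-C$ induces a homomorphism of $K$-Lie algebras $A\otimes_k\mathfrak u\to\mathfrak h$. Its source is the Lie algebra of the unipotent group $\Res(U_A)$, so it exponentiates to a $K$-homomorphism $\beta$. With $\alpha:k\to A$ the natural map and $\tau(u)=\exp C(1\otimes\log u)$, we obtain the required factorization.
\end{proof}

\begin{rmk}\label{nofactor}
(1) Theorem \ref{factor} fails for $k=K=\overline{\mathbb F}_p$. Let $U$ be the Heisenberg group, and let $H$ be defined by \eqref{heis} with $(x^p-x)y'$ in place of $xy'$. Choose an additive map $s:k\to k$ with $s(x)^p-s(x)=x$. Then $\phi(x,y,z)=(s(x),y,z)$ is a homomorphism with dense image in $H$. Central elements of $H(K)$ have first coordinate in ${\mathbb F}_p$. A factorization would therefore give a standard function $c$ on $k$ with $c(x)^p-c(x)=x$. Now $c$ is $k^*$-finite, and elements of $k^*$ have finite order prime to $p$. So $c|_{k^*}$ is a finite linear combination of characters. If $c_i$ is the coefficient of $x^{p^i}$, $i\in{\mathbb Z}$, then $c_{i-1}^p-c_i$ equals $1$ for $i=0$ and $0$ otherwise. These equations have no finitely supported solution.

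(2) It fails for solvable groups with $k={\mathbb Q}$, $K={\mathbb R}$. Let $H=\Gm\ltimes\Ga$, with $t$ acting by $t^3$. The homomorphism $(t,x)\mapsto(t^{1/3},x)$ from the affine group ${\mathbb Q}^*\ltimes{\mathbb Q}$ has dense image in $H$. But $Z(H)({\mathbb R})=1$, and $t^{1/3}$ is not a Laurent polynomial.
\end{rmk}

\section{Homomorphisms from solvable and non-solvable groups}

The passage from unipotent groups to general groups rests on the following proposition.

\begin{prop}\label{torus}
Let a $k$-torus $T$ act on a split unipotent group $U$, and let $\phi:T(k)\ltimes U(k)\to\GL_n(K)$ be an abstract homomorphism. Let $c$ be a function on $U(k)$ which is a polynomial in the entries of $\phi(u)^{\pm1}$ and is right invariant under $U^T(k)$.
\begin{enumerate}
\item If $n\leq d$, then $c$ is constant.
\item If $[k:k^p]<\infty$, then $c$ is standard.
\end{enumerate}
In particular this applies to the entries of $u\mapsto\phi(utu^{-1})$, for $t\in T(k)$.
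\end{prop}

\begin{proof}
The entries of $\phi(u)^{\pm1}$ generate a Hopf algebra $\cH_\phi$ on $U(k)$. It is stable under conjugation by $T(k)$ and consists of $T(k)$-finite functions. Put $\Lambda_i=L_i(k)$, with $L_i$ as in Lemma \ref{series}. As $L_{i+1}$ is split, $\Lambda_i/\Lambda_{i+1}=(L_i/L_{i+1})(k)$. This is a line over a finite extension of $k$, on which $T(k)$ acts by a non-trivial character $\chi_i$ of $T$. By Lemma \ref{character} the group $\chi_i(T(k))$ is infinite, and generates a field $F_i$ containing some $k^q$.

(1) Let $\psi_1,\dots,\psi_n$ be the diagonal characters in a triangularization of $\phi|_{T(k)}$ over $\Kb$. The ratios $\psi_a/\psi_b$ generate a group $\Xi$ of rank at most $n-1$. Every character of $T(k)$ occurring in a subquotient of $\cH_\phi\otimes\Kb$ belongs to $\Xi$.

Suppose that $c$ is not constant. Lemma \ref{descent}, with $\cS=K$ and $\cH=\cH_\phi$, gives $\cH_i\neq K$ for some $i$. By Lemma \ref{linear}, $\cH_i$ contains a non-zero finite dimensional $F_i$-stable space $W$ of additive functions. Take an embedding $\sigma:F_i\to\Kb$ occurring in $W\otimes\Kb$, and extend it to the algebraic extension $\kb$ of $F_i$. By Lemma \ref{embeddings}, it has conjugates $\sigma_1,\dots,\sigma_e$, with $e\geq d$, whose restrictions to $k$ are algebraically independent. All the characters $\sigma_j\circ\chi_i$ occur in $W\otimes\Kb$, and so lie in $\Xi$.

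These characters are multiplicatively independent. Indeed, with $\xi$ as in Lemma \ref{character}, a relation with exponents $m_j$ gives $\prod_j\xi^{\sigma_j}(\sigma_jx)^{m_j}=1$ for all but finitely many $x\in k$. By Lemma \ref{embeddings}(1), $\prod_j\xi^{\sigma_j}(t_j)^{m_j}=1$ in independent variables $t_j$, so all $m_j$ vanish. Hence $d\leq n-1$.

(2) Let $\cS$ be the algebra of standard functions on $U(k)$, and let $\cH$ be generated by $\cS$ and $\cH_\phi$. It is $T(k)$-stable and consists of $T(k)$-finite functions. By Lemma \ref{linear}, each $\cH_i$ is generated by $F_i$-finite additive functions. By Lemma \ref{additive} these are standard on $(L_i/L_{i+1})(k)$. Their pull-backs to $L_i(k)$ are standard, and so extend to members of $\cS$. Lemma \ref{descent} now gives $c\in\cS$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{central}}]
We use the notation of Lemma \ref{generation}. By Theorem \ref{main}, $\phi(U(k))$ is abelian. By Proposition \ref{torus}(1), it commutes with $\phi(T(k))$ for every $k$-torus $T$ of $G$. It is therefore central in $\phi(G(k))$, by Lemma \ref{generation}(1). Lemma \ref{generation}(2) gives $G(k)=U(k)Z_G(S)(k)$, so $\phi(S(k))$ is central too. This proves the assertion on the radical.

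Let $P$ and $T$ be as in Lemma \ref{generation}(3), and let $g\in G(k)$. The entries of $v\mapsto\phi(vgv^{-1})$ on $R_u(P)(k)$ are right invariant under $U(k)$, hence under $R_u(P)^T(k)$. They are constant by Proposition \ref{torus}(1), applied to $R_u(P)$. Thus $\phi(R_u(P)(k))$ is central.

Finally, if $k\subset K'$ and $[K':K]=d$, then $k^*\ltimes k$ acts faithfully by affine maps on the $K$-space $K'$, and so embeds in $\GL_{d+1}(K)$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{dichotomy}}]
If $d<\infty$ and $G\subset\GL_N$, then $G(k)$ embeds in $\GL_{Nd}(K)$, as in \cite[Remark 4.2]{Ch}. If $d=\infty$, apply Theorem \ref{central}.
\end{proof}

\begin{rmk}
In Theorem \ref{central} the whole image need not be abelian. For a non-commutative central division algebra $D$ over ${\mathbb Q}_l$, the profinite group ${\rm SL}_1(D)$ has non-abelian finite quotients, and these are linear over every field.
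\end{rmk}

For Theorem \ref{structure} we need to control algebraic families of tame curves.

\begin{prop}\label{families}
Assume that $[k:k^p]<\infty$. Let $U$ be unipotent and let $\phi:U(k)\to\GL_n(K)$ be an abstract homomorphism. Let $X$ be an affine $k$-variety and $\Phi:X\times\A^1\to U$ a $k$-morphism equal to $1$ on $X\times0$. If the curve $\Phi(x,\cdot)$ is tame for every $x\in X(k)$, then the entries of $x\mapsto\phi(\Phi(x,1))$ are standard.
\end{prop}

\begin{proof}
Consider the unitriangular $N\times N$ polynomial matrices $\gamma(t)$ with $\gamma(0)=1$ and $\deg\gamma_{ab}\leq e(b-a)$. They form an algebraic $k$-group $C$, on which $\Gm$ acts by $(s\cdot\gamma)(t)=\gamma(st)$. For $e$ large, $\Phi$ defines a $k$-morphism $X\to C$. Let $\Lambda\subset C(k)$ be the subgroup consisting of tame curves in $U$. It is stable under $\gamma\mapsto s\cdot\gamma$ for all $s\in k$. It suffices to prove that the entries of $\gamma\mapsto\phi(\gamma(1))$ on $\Lambda$ belong to the algebra $\cS$ of restrictions of standard functions on $C(k)$.

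Put $\Lambda_j=\{\gamma\in\Lambda:\gamma\equiv1\bmod t^j\}$; this is trivial for large $j$. The coefficient of $t^j$ identifies $\Lambda_j/\Lambda_{j+1}$ with an additive subgroup $V_j\subset\M_N(k)$, on which $s$ acts as multiplication by $s^j$. By Lemma \ref{waring}, $V_j$ is a vector space over $k^{q_j}$, where $q_j$ is the largest power of $p$ dividing $j$. It is finite dimensional, because $[k:k^p]<\infty$. Lift a basis of each $V_j$ to $\Lambda_j$ and apply Lemma \ref{waring} to the coordinates. We obtain a finite list $\eta_1,\dots,\eta_r\in\Lambda$, with repetitions, such that every $\gamma\in\Lambda$ has the form
$$
\gamma=(s_1\cdot\eta_1)\cdots(s_r\cdot\eta_r),\qquad s_i\in k.
$$
For this $\gamma$ and any $s\in k^*$ we have
\begin{equation}\label{bounded}
\phi(\gamma(s))=\phi(\eta_1(ss_1))\cdots\phi(\eta_r(ss_r)).
\end{equation}
Choose $m$ which serves in the definition of tameness for all the $\eta_i$, and put $\Delta=\{s^m:s\in k^*\}$. By \eqref{bounded}, the entries of the maps $\gamma\mapsto\phi(\gamma(s))^{\pm1}$, $s\in\Delta$, span a finite dimensional space. Together with $\cS$ they generate a $\Delta$-stable Hopf algebra $\cH$ of $\Delta$-finite functions on $\Lambda$.

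By Lemmas \ref{linear} and \ref{waring}, the algebra $\cH_j$ on $V_j$ is generated by additive functions which are $k^q$-finite for some $q\geq q_j$. Compose such a function with a $k^{q_j}$-linear projection $\M_N(k)\to V_j$. The result is standard, by Lemma \ref{additive}. Since the coefficient of $t^j$ is a morphism $C\to\M_N$, we get $\cH_j\subset\cS|_{\Lambda_j}$. Lemma \ref{descent} gives $\cH=\cS$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{structure}}]
Write $R(G)=S\ltimes U$, and let $\gamma$ be a curve in $U$. We first claim that the entries of $t\mapsto\phi(\gamma(t)g\gamma(t)^{-1})$ are tame for every $g\in G(k)$. This holds for $g\in U(k)$ by Proposition \ref{commutator}, and for $g$ in a $k$-torus by Proposition \ref{torus}(2). The property is preserved under products, so Lemma \ref{generation}(1) proves the claim. Thus all the curves $[g,\gamma(t)]$ are tame.

We next show that, for each $h\in R(G)(k)$, the entries of $g\mapsto\phi(ghg^{-1})$ are standard on $G(k)$. If $h\in U(k)$, choose a curve $\gamma$ with $\gamma(1)=h$, and apply Proposition \ref{families} to $\Phi(g,t)=[g,\gamma(t)]$. If $h\in S(k)$, then $ghg^{-1}=\pi(g)h\pi(g)^{-1}$ by Lemma \ref{generation}(2), and Proposition \ref{torus}(2) applies. The general case follows by taking products.

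The representation of $G(k)$ on $\cE$ by conjugation therefore has standard entries. So it equals $\beta\circ\alpha^0$ for a coefficient algebra $(A,\alpha)$ and a $K$-morphism $\beta:Y\to{\rm End}(\cE)$. By density $\beta$ is multiplicative. As $\beta(1)=1$, it is a homomorphism to $\GL(\cE)$.

(1) If $G$ is solvable, $\cE$ is the linear span of $H$. The kernel of the conjugation action of $H$ on $\cE$ is then $Z(H)$, so $H/Z(H)$ is a closed subgroup of $\GL(\cE)$. By density $\beta$ takes values in it.

(2) We may assume $A\neq0$, so that $K$ has characteristic zero. Replace $A$ by the $K$-span of $\alpha(k)$. The additive group $\alpha(k)$ is then Zariski dense in $A$. By unirationality and generic smoothness, there is a smooth $k$-morphism $O\to G$, with $O$ a non-empty affine open subset of an affine space. The set $\alpha^0(O(k))$ is dense in $\Res(O_A)$. Weil restriction preserves smooth morphisms, and $\Res(G_A)$ is smooth and connected \cite[\S A.5]{CGP}. Hence $\Res(O_A)\to\Res(G_A)$ is dominant, and $Y=\Res(G_A)$.
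\end{proof}

\begin{rmk}\label{imperfect}
If $[k:k^p]=\infty$, then Theorem \ref{structure} fails for $K=k$ and a split unipotent group of dimension three. Choose a $p$-independent family $a_1,b_1,a_2,b_2,\dots$ in $k$, and a $k^p$-linear map $\lambda:k\to k^p$ with $\lambda(a_ib_j)=\delta_{ij}$. The function $\lambda(xy)$ does not have finite rank, so $\lambda$ is not standard. Let $U$ be defined by \eqref{heis} with $x^py'$ in place of $xy'$. Then
$$
\phi(x,y,z)=\begin{pmatrix}1&x^p&\lambda(z)\\0&1&\lambda(y)\\0&0&1\end{pmatrix}
$$
is a homomorphism. Conjugation by $\phi(0,y,0)$ takes the matrix unit $E_{12}\in\cE$ to $E_{12}-\lambda(y)E_{13}$. So the action on $\cE$ has a non-standard entry.
\end{rmk}

\end{document}
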